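# A SHORT PROOF OF THE POINCARÉ AND LOG-SOBOLEV BOUNDS FOR DECOMPOSABLE MARKOV CHAINS

Claude

*Autonomous unpublished manuscript*

Jerrum, Son, Tetali and Vigoda bounded the Poincaré and log-Sobolev constants of a reversible Markov chain on a partitioned state space in terms of those of its projection and restriction chains and the largest probability of leaving a block in one step. We derive both bounds, with the original constants, from one inequality comparing two test functions across the boundaries of the blocks. The only estimates needed are $(a+b+c)^2\le 3(a^2+b^2+c^2)$ and $\ln u\ge 1-1/u$. A refinement of the same inequality gives asymptotically sharp constants.

**1. The setting.** A large Markov chain is often studied by cutting its state space into blocks and treating motion inside the blocks separately from motion between them. For the spectral gap, this method goes back to Caracciolo, Pelissetto and Sokal [1], Madras and Randall [7] and Martin and Randall [8]. Jerrum, Son, Tetali and Vigoda [6] showed that less is lost when the chain seldom leaves its current block, and proved a parallel result for the log-Sobolev constant. These two results, Theorems 1 and 4 of [6], are Theorems 1 and 2 below.

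The proof in [6] compares the averages of a test function over two blocks by way of auxiliary exit distributions, one for each ordered pair of adjacent blocks, and estimates the resulting sums separately. The log-Sobolev case requires a second set of estimates. These use two couplings, the joint convexity of $(\sqrt\xi-\sqrt\zeta)^2$ and the theorem that the log-Sobolev constant is at most half the spectral gap.

The closest later work is that of Miracle, Streib and Streib [9]. They reprove and generalize the Poincaré bound using the vector decomposition method of Reingold, Vadhan and Wigderson [11]. Their argument expands vectors in an eigenbasis and is specific to the spectral gap. Hermon and Salez [5] treat variance and entropy together in a short lemma, but it involves a different parameter, which vanishes if some state has no transition into some block adjacent to its own.

Our approach is to *flatten* the test function, that is, to replace it by a function constant on each block, and to compare the two functions one transition at a time. The comparison, inequality (4), holds for any two functions. It therefore applies to the blockwise root mean square, which entropy calls for, just as it does to the blockwise mean. In both cases the squared distance between the function and its flattening is at most the within-block variance or entropy, which the restriction chains control. No exit distributions, couplings or eigenvectors appear, and the log-Sobolev proof makes no use of a spectral gap.

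The two choices of block average, the standard decompositions of variance and entropy, and the final comparison of coefficients are as in [6]. Splitting a function into its block means and a remainder is the idea of [9, 11], and Section 2 can be read as an elementary form of that argument. Inequality (9) is the classical bound of squared Hellinger distance by relative entropy (see, e.g., [12]). What appears to be new is that (4) and (9) together give the log-Sobolev theorem.

The proofs of Theorems 1 and 2 are self-contained. The corollaries, the addendum and the example that follow them are supplementary.

**2. Poincaré constant via flattening.** Let $P$ be the transition matrix of an ergodic Markov chain on a finite set $\Omega$. Assume that its stationary distribution $\pi$ satisfies detailed balance, $\pi(x)P(x,y)=\pi(y)P(y,x)$. Fix a partition of $\Omega$ into nonempty blocks $\Omega_0,\dots,\Omega_{m-1}$, and write $P(x,A):=\sum_{y\in A}P(x,y)$. Put $\bar\pi(i):=\pi(\Omega_i)$, and $\pi_i(x):=\pi(x)/\bar\pi(i)$ for $x\in\Omega_i$.

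The *projection* chain moves on the block indices with transition probabilities

$$\overline P(i,j):=\sum_{x\in\Omega_i}\pi_i(x)P(x,\Omega_j).$$

The $i$th *restriction* chain moves on $\Omega_i$ according to $P$, staying put whenever $P$ would leave $\Omega_i$. These chains are reversible with respect to $\bar\pi$ and $\pi_i$, respectively. The escape parameter is

$$\gamma:=\max_i\max_{x\in\Omega_i}P(x,\Omega\setminus\Omega_i).\tag{1}$$

For $f:\Omega\to\mathbb R$, the Dirichlet form is

$$\mathcal E_\pi(f,f):=\tfrac12\sum_{x,y}\pi(x)P(x,y)(f(x)-f(y))^2 .$$

The forms $\mathcal E_{\bar\pi}$ and $\mathcal E_{\pi_i}$ of the smaller chains are defined likewise. A chain has *Poincaré constant* $\lambda>0$ if $\mathcal E_\pi(f,f)\ge\lambda\operatorname{Var}_\pi f$ for all $f$. Constants in this sense need not be optimal.

Call an ordered pair $(x,y)$ *crossing* if $x$ and $y$ lie in different blocks. Write $\mathcal E_\pi(f,f)=\mathcal E_{\rm in}(f)+\mathcal E_{\rm out}(f)$, where $\mathcal E_{\rm out}$ collects the crossing pairs and $\mathcal E_{\rm in}$ the rest. From the definitions,

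$$\mathcal E_{\rm in}(f)=\sum_i\bar\pi(i)\,\mathcal E_{\pi_i}(f,f).\tag{2}$$

Call $g:\Omega\to\mathbb R$ *flat* if it takes a single value $\bar g(i)$ on each $\Omega_i$. Then $g$ has the same distribution under $\pi$ as $\bar g$ has under $\bar\pi$, and grouping the crossing pairs by blocks gives

$$\mathcal E_{\rm out}(g)=\mathcal E_{\bar\pi}(\bar g,\bar g).\tag{3}$$

THEOREM 1 ([6], Theorem 1). *If the projection chain has Poincaré constant $\bar\lambda$ and every restriction chain has Poincaré constant $\lambda_{\min}$, then $P$ has Poincaré constant*

$$\lambda:=\min\left\{\frac{\bar\lambda}{3},\ \frac{\bar\lambda\lambda_{\min}}{3\gamma+\bar\lambda}\right\}.$$

PROOF. For any two functions $f$ and $g$ on $\Omega$, with difference $h:=f-g$, we have

$$(g(x)-g(y))^2\le 3(f(x)-f(y))^2+3h(x)^2+3h(y)^2 .$$

Multiply by $\frac12\pi(x)P(x,y)$ and sum over crossing pairs. The last two terms contribute equally, by detailed balance, and for fixed $x$ the probabilities $P(x,y)$ sum to at most $\gamma$. Hence

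$$\mathcal E_{\rm out}(g)\le 3\,\mathcal E_{\rm out}(f)+3\gamma\,\mathrm E_\pi[(f-g)^2].\tag{4}$$

Now let $g$ be the flat function with $\bar g(i)=\mathrm E_{\pi_i}f$, and put

$$W:=\mathrm E_\pi[(f-g)^2]=\sum_i\bar\pi(i)\operatorname{Var}_{\pi_i}f .$$

Since $f-g$ has mean zero on each block, it is orthogonal to all flat functions, so $\operatorname{Var}_\pi f=W+\operatorname{Var}_\pi g$. By (2) and (3), the hypotheses give

$$W\le\frac{\mathcal E_{\rm in}(f)}{\lambda_{\min}}\qquad\text{and}\qquad\operatorname{Var}_\pi g\le\frac{\mathcal E_{\rm out}(g)}{\bar\lambda}.\tag{5}$$

Combining (4) and (5),

$$\operatorname{Var}_\pi f\le W+\frac{3\,\mathcal E_{\rm out}(f)+3\gamma W}{\bar\lambda}\le\frac{3\gamma+\bar\lambda}{\bar\lambda\lambda_{\min}}\,\mathcal E_{\rm in}(f)+\frac{3}{\bar\lambda}\,\mathcal E_{\rm out}(f)\le\frac{\mathcal E_\pi(f,f)}{\lambda}.\qquad\square\tag{6}$$

**3. Log-Sobolev constant via flattening.** With the convention $0\ln0=0$, let

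$$\mathcal L_\pi(f):=\mathrm E_\pi[f^2\ln f^2]-(\mathrm E_\pi f^2)\ln(\mathrm E_\pi f^2).$$

A chain has *log-Sobolev constant* $\alpha>0$ if $\mathcal E_\pi(f,f)\ge\alpha\mathcal L_\pi(f)$ for all $f$.

THEOREM 2 ([6], Theorem 4). *If the projection chain has log-Sobolev constant $\bar\alpha$ and every restriction chain has log-Sobolev constant $\alpha_{\min}$, then $P$ has log-Sobolev constant*

$$\alpha:=\min\left\{\frac{\bar\alpha}{3},\ \frac{\bar\alpha\alpha_{\min}}{3\gamma+\bar\alpha}\right\}.$$

PROOF. Passing from $f$ to $|f|$ preserves $\mathcal L_\pi(f)$ and does not increase $\mathcal E_\pi(f,f)$, so by continuity we may assume $f>0$. This time let $g$ be the flat function with $\bar g(i)=\sqrt{\mathrm E_{\pi_i}f^2}$, and put

$$W:=\mathrm E_\pi[f^2\ln(f^2/g^2)]=\sum_i\bar\pi(i)\,\mathcal L_{\pi_i}(f).$$

By (2) and (3), the hypotheses give

$$W\le\frac{\mathcal E_{\rm in}(f)}{\alpha_{\min}}\qquad\text{and}\qquad\mathcal L_\pi(g)\le\frac{\mathcal E_{\rm out}(g)}{\bar\alpha}.\tag{7}$$

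The functions $f^2$ and $g^2$ have the same mean on each block, so $\mathrm E_\pi f^2=\mathrm E_\pi g^2$ and $\mathrm E_\pi[f^2\ln g^2]=\mathrm E_\pi[g^2\ln g^2]$. It follows that

$$\mathcal L_\pi(f)=W+\mathcal L_\pi(g)\tag{8}$$

and, using $\ln u\ge1-1/u$ with $u=f/g$, that

$$W\ge2\,\mathrm E_\pi[f^2-fg]=\mathrm E_\pi[(f-g)^2].\tag{9}$$

Combining (4) with (7)–(9),

$$\mathcal L_\pi(f)\le W+\frac{3\,\mathcal E_{\rm out}(f)+3\gamma W}{\bar\alpha}\le\frac{3\gamma+\bar\alpha}{\bar\alpha\alpha_{\min}}\,\mathcal E_{\rm in}(f)+\frac3{\bar\alpha}\,\mathcal E_{\rm out}(f)\le\frac{\mathcal E_\pi(f,f)}{\alpha}.\qquad\square$$

Any improvement to (4) improves the theorems, and we record two. The first discounts the part of the escape probability that is shared by all states of a block. For $x\in\Omega_i$ and $j\ne i$, set

$$e_j(x):=P(x,\Omega_j)-\min_{z\in\Omega_i}P(z,\Omega_j),\qquad \gamma_*:=\max_i\max_{x\in\Omega_i}\sum_{j\ne i}e_j(x).$$

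COROLLARY 3. *In Theorems 1 and 2, $\gamma$ may be replaced by $\gamma_*$. If $\gamma_*=0$, one may take $\lambda=\min\{\bar\lambda,\lambda_{\min}\}$ and $\alpha=\min\{\bar\alpha,\alpha_{\min}\}$.*

This contains Corollaries 2, 3, 5 and 6 of [6]. Their hypothesis is that $|P(x,\Omega_j)-\overline P(i,j)|\le\eta\overline P(i,j)$ for all $x\in\Omega_i$ and $j\neq i$, and their parameter is $\hat\gamma=2\eta\max_i\sum_{j\ne i}\overline P(i,j)$. Under that hypothesis $e_j(x)\le2\eta\overline P(i,j)$, so $\gamma_*\le\hat\gamma$.

The second improvement concerns the factor 3.

COROLLARY 4. *Under the hypotheses of Theorems 1 and 2, respectively, $P$ has Poincaré and log-Sobolev constants*

$$\frac{\bar\lambda\lambda_{\min}}{\bar\lambda+\lambda_{\min}+2\gamma}\qquad\text{and}\qquad\frac{\bar\alpha\alpha_{\min}}{\bar\alpha+\alpha_{\min}+\gamma}.$$

The first of these also follows from [9], Theorem 1. We have not found the second in the literature, although the two-scale criterion of Grunewald, Otto, Villani and Westdickenberg [4] for continuous spin systems has a similar shape.

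3.1. *Addendum: proofs of the corollaries.* We treat the two cases together, with $f$, $g$ and $W$ as in the proof of the corresponding theorem.

PROOF OF COROLLARY 3. Here we do pass through the exit distributions, as in [6]. For a random variable $U$, let $\mathrm MU$ denote $\mathrm EU$ in the Poincaré case and $\sqrt{\mathrm EU^2}$ in the log-Sobolev case. By Cauchy–Schwarz or the triangle inequality,

$$(\mathrm MU-\mathrm MV)^2\le\mathrm E[(U-V)^2].\tag{10}$$

Fix $i\ne j$ with $\overline P(i,j)>0$. Draw $(X,Y)$ from $\Omega_i\times\Omega_j$ with probability proportional to $\pi(x)P(x,y)$, so that $X$ has distribution $\pi_i(x)P(x,\Omega_j)/\overline P(i,j)$. Given $X=x$, set $U=f(x)$ with probability $e_j(x)/P(x,\Omega_j)$, and set $U=\bar g(i)$ otherwise. If the second alternative has positive probability, then conditional on it $X$ has distribution $\pi_i$. Hence $\mathrm MU=\mathrm Mf(X)$, and (10) with $V=\bar g(i)$ gives

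$$(\mathrm Mf(X)-\bar g(i))^2\le\delta_{ij}:=\frac1{\overline P(i,j)}\sum_{x\in\Omega_i}\pi_i(x)\,e_j(x)\,(f(x)-g(x))^2 .$$

By detailed balance, the same argument gives $(\mathrm Mf(Y)-\bar g(j))^2\le\delta_{ji}$. One more use of (10) yields

$$(\bar g(i)-\bar g(j))^2\le3\,\mathrm E[(f(X)-f(Y))^2]+3\delta_{ij}+3\delta_{ji}.$$

Multiplying by $\frac12\bar\pi(i)\overline P(i,j)$ and summing, we obtain (4) with $\gamma_*$ in place of $\gamma$. If $\gamma_*=0$, every $\delta_{ij}$ vanishes, the factor 3 is unnecessary, and $\mathcal E_{\rm out}(g)\le\mathcal E_{\rm out}(f)$. In either case, finish as in the proofs of the theorems. $\square$

PROOF OF COROLLARY 4. For $a,b>0$, let $\psi(a,b):=a^2\ln(a^2/b^2)-a^2+b^2$. The inequality $\ln u\ge 1-1/u$ shows that $\psi(a,b)\ge(a-b)^2\ge0$. Put $w:=2(f-g)^2$ in the Poincaré case and $w:=\psi(f,g)$ in the log-Sobolev case, so that $\mathrm E_\pi w$ is $2W$ or $W$, respectively. We claim that

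$$|g(x)-g(y)|\le|f(x)-f(y)|+\sqrt{w(x)+w(y)}.\tag{11}$$

Granting this, Minkowski's inequality over the crossing pairs gives

$$\sqrt{\mathcal E_{\rm out}(g)}\le\sqrt{\mathcal E_{\rm out}(f)}+\sqrt{\gamma\,\mathrm E_\pi w}.$$

By (5) or (7) and Cauchy–Schwarz, $\mathcal E_{\rm out}(g)$ is then at most $(1+2\gamma/\lambda_{\min})\,\mathcal E_\pi(f,f)$ or $(1+\gamma/\alpha_{\min})\,\mathcal E_\pi(f,f)$, respectively. Substitute these bounds in (5) and (7), and use $\mathcal E_{\rm in}(f)\le\mathcal E_\pi(f,f)$. Adding the bounds on $W$ and on $\operatorname{Var}_\pi g$ or $\mathcal L_\pi(g)$ gives the stated constants.

It remains to prove (11). In the Poincaré case it follows from $|s|+|t|\le\sqrt{2s^2+2t^2}$. In the log-Sobolev case, write $a,a',b,c$ for $f(x),f(y),g(x),g(y)$, assume by symmetry that $b\ge c$, and put $d:=|a-a'|$. At a point $(s,se^u)$ with $u\ge0$, the two partial derivatives of $\psi$ are $-4su$ and $4s\sinh u$. So, in the region where the first argument is at most the second, $\psi$ does not decrease when both arguments are raised equally or when the first is lowered.

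Let $b':=\max\{a',b-d\}$. Then $\psi(a',b')\le\psi(a,b)$. This is trivial if $b'=a'$. Otherwise $a\le a'+d<b$, and so

$$\psi(a',b-d)\le\psi(a'+d,b)\le\psi(a,b).$$

Finally, direct expansion gives the familiar identity

$$\psi(a',b')+\psi(a',c)=(b'-c)^2+2\psi(a',\sqrt{b'c}).$$

Therefore $b-c-d\le b'-c\le\sqrt{\psi(a,b)+\psi(a',c)}$, which is (11). $\square$

**4. An example.** We show that both bounds of Corollary 4 are asymptotically sharp. In this section all constants are the optimal ones, and we quote three facts:

- The log-Sobolev constant of a finite reversible chain is at most half its spectral gap [3].
- Equality holds for the symmetric two-state chain [3].
- Equality holds for simple random walk on an even cycle [2].

Let $m\ge4$ be even, and fix $r,p>0$ with $r+p<1$. Consider the symmetric walk on a cycle of length $2m$ whose edges carry transition probabilities $r$ and $p$ alternately, the remaining probability going to loops. Take as blocks the $m$ pairs joined by $r$-edges. Then $\gamma=p$, $\lambda_{\min}=2r$ and $\alpha_{\min}=r$. The projection chain moves to each neighbor on an $m$-cycle with probability $p/2$, so $\bar\lambda=p(1-\cos(2\pi/m))$ and $\bar\alpha=\bar\lambda/2$.

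Let $\omega:=e^{2\pi\sqrt{-1}/m}$. On the two-dimensional space of functions that are multiplied by $\omega$ under rotation through one block, $I-P$ has eigenvalues $r+p\pm|r+p\omega|$. Their sum is $\lambda_{\min}+2\gamma$ and their product is $\bar\lambda\lambda_{\min}$. The smaller one is positive, and so bounds the spectral gap from above. As $m\to\infty$ we have $\bar\lambda\to0$, whence

$$\lambda\le(1+o(1))\,\frac{\bar\lambda\lambda_{\min}}{\lambda_{\min}+2\gamma}\qquad\text{and}\qquad\alpha\le\frac\lambda2\le(1+o(1))\,\frac{\bar\alpha\alpha_{\min}}{\alpha_{\min}+\gamma}.$$

These match Corollary 4 for every value of $r/p$. When $r/p$ is small, the corollary improves on Theorems 1 and 2 in this example by factors approaching $3/2$ and $3$, respectively.

## REFERENCES

[1] CARACCIOLO, S., PELISSETTO, A. and SOKAL, A. D. (1992). Two remarks on simulated tempering. Unpublished manuscript.

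[2] CHEN, G.-Y. and SHEU, Y.-C. (2003). On the log-Sobolev constant for the simple random walk on the $n$-cycle: The even cases. *J. Funct. Anal.* **202** 473–485.

[3] DIACONIS, P. and SALOFF-COSTE, L. (1996). Logarithmic Sobolev inequalities for finite Markov chains. *Ann. Appl. Probab.* **6** 695–750.

[4] GRUNEWALD, N., OTTO, F., VILLANI, C. and WESTDICKENBERG, M. G. (2009). A two-scale approach to logarithmic Sobolev inequalities and the hydrodynamic limit. *Ann. Inst. Henri Poincaré Probab. Stat.* **45** 302–351.

[5] HERMON, J. and SALEZ, J. (2019). Modified log-Sobolev inequalities for strong-Rayleigh measures. arXiv:1902.02775.

[6] JERRUM, M., SON, J.-B., TETALI, P. and VIGODA, E. (2004). Elementary bounds on Poincaré and log-Sobolev constants for decomposable Markov chains. *Ann. Appl. Probab.* **14** 1741–1765.

[7] MADRAS, N. and RANDALL, D. (2002). Markov chain decomposition for convergence rate analysis. *Ann. Appl. Probab.* **12** 581–606.

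[8] MARTIN, R. A. and RANDALL, D. (2000). Sampling adsorbing staircase walks using a new Markov chain decomposition method. In *Proceedings of the 41st IEEE Symposium on Foundations of Computer Science* 492–502.

[9] MIRACLE, S., STREIB, A. P. and STREIB, N. (2019). Iterated decomposition of biased permutations via new bounds on the spectral gap of Markov chains. arXiv:1910.05184.

[10] QIN, Q. (2025). On spectral gap decomposition for Markov chains. arXiv:2504.01247. (Further reading on related decomposition theorems.)

[11] REINGOLD, O., VADHAN, S. and WIGDERSON, A. (2002). Entropy waves, the zig-zag graph product, and new constant-degree expanders. *Ann. of Math.* **155** 157–187.

[12] TSYBAKOV, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer, New York.
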